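# A short proof that the transposition diameter of $S_{16}$ is 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silva, Kowada, Rocco and Walter proved that every permutation of 16 symbols can be sorted by nine block transpositions. Their proof examines about $4.5\times10^9$ cases by computer. We deduce the same theorem by hand from the smaller diameters published in 2001. We show that a counterexample must be an arithmetic progression modulo 17, and that no such progression is a counterexample.

## 1. Introduction

A *block transposition* exchanges two adjacent blocks of a permutation. Let $TD(n)$ be the largest number of block transpositions needed to sort a permutation of $n$ symbols.

**Previous results.** Bafna and Pevzner [1] introduced the problem. The reverse permutation needs exactly $\lfloor n/2\rfloor+1$ moves for $n\ge3$ [6, 3]. Eriksson, Eriksson, Karlander, Svensson and Wästlund [3] determined $TD(n)$ for $n\le15$. With $D(N)=TD(N-1)$, the values are:

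| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $D(N)$ | 0 | 0 | 1 | 2 | 3 | 3 | 4 | 4 | 5 | 5 | 6 | 6 | 7 | 8 | 8 | 9 |

They also proved $TD(n)\le TD(n-3)+2$ for $n\ge9$; Korchmaros [4] completed the details. These results give $9\le TD(16)\le10$. The exact value was found in 2026.

**Theorem** (Silva, Kowada, Rocco and Walter [7]). $TD(16)=9$.

The proof in [7], the only one I know of, develops a method for generating permutations up to symmetry. It then sorts about $4.5\times10^9$ classes by a GPU search and checks a certificate of about 92 GB.

**What is new.** We give a proof with no new computation. It uses only the table and the distance of the reverse permutation. Both are also used in [7], and nothing from [7] is used here. The table was itself obtained with a computer, but that is needed only for $n\le11$: the remaining upper bounds follow from the recurrence above and $D(N+1)\le D(N)+1$. Those small cases have been recomputed independently; see [5, §5.1].

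**Plan.** We draw a permutation on a circle, with one arc leaving each gap between symbols. If one arc is nested in another, two moves create three correct adjacencies (Section 3). Except in cases that the table settles directly, three moves can then create five (Sections 4 and 5). This suffices because $3+D(12)=9$. If no arcs are nested, the permutation is an arithmetic progression.

The circular model, the counting of bonds, the criterion for a move to create two bonds, and the use of moves on values come from [3]. The arcs form the cycle graph of [1], which is also the source of the idea of using one move to reverse an interleaved triple.

## 2. Arrangements, gaps and arcs

Add a symbol $0$ to the permutation and write it clockwise around a circle. This gives an *arrangement* of $\mathbb Z_{17}$. The *gap* $(a|b)$ is the space between a symbol $a$ and the next symbol $b$. It is a *bond* if $b=a+1$.

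A *move* at three gaps cuts the circle into three blocks and exchanges two of them. It joins the left symbol of each cut gap to the right symbol of the next cut gap clockwise. Keeping the block that contains $0$ in place, we see that moves are exactly block transpositions.

An arrangement is a pair of cyclic orders on one set, by position and by value. Its *distance* is the least number of moves turning one order into the other. The inverse of a move is a move, so we may apply moves to either order. The distance is unchanged by each of the following:

- adding a constant to all symbols;
- *inversion*, which writes at place $v$ the position of the symbol $v$, and so exchanges the two orders;
- *mirroring*, which reverses the circle and negates all symbols, and so reverses both orders.

Call an arrangement *bad* if its distance is at least 10. The reverse permutation has distance 9, so the theorem says that no arrangement is bad.

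By gluing bonded symbols together, an arrangement with $b$ bonds can be sorted in $D(17-b)$ moves. The table therefore gives:

> **(R)** A bad arrangement has no bond. One move cannot create two bonds in it, two moves cannot create four, and three moves cannot create five.

No move below ever cuts a bond.

We write $\langle x_1,\dots,x_k\rangle$ to say that $x_1,\dots,x_k$ are distinct and in clockwise order. Intervals such as $(x,y)$ and $(x,y]$ run clockwise, and $(x,x]$ is empty. For a gap $x=(a|b)$, put
$$x^+=\text{the gap just after } b-1,\qquad x^-=\text{the gap just before } a+1 .$$
These are mutually inverse permutations of the gaps, and their fixed points are the bonds. Mirroring exchanges them. We call $x\to x^+$ an *arc*, and *cycle* means a cycle of the permutation $x\mapsto x^+$. For an interval $S$, let $S^+$ be the image of its set of gaps, and define $S^-$ likewise.

The description of a move gives:

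> **(M)** If $\langle x,c,x^+\rangle$, the move at these three gaps creates a bond. Hence if $\langle x,x^-,x^+\rangle$, the move at these three gaps creates two bonds, and it creates three if they form a 3-cycle.

**Unless stated otherwise, the arrangement is now assumed to be bad.** Every statement proved about bad arrangements also holds in mirrored form.

**Lemma 1.**

(a) The interval $(x,x^+)$ contains a gap, but contains neither $x^-$ nor $x^{++}$. If $g\in(x,x^+)$, then $g^-,g^+\notin\{x,x^+\}$.

(b) A cycle that alternates between two disjoint intervals is a 2-cycle.

(c) No nonempty proper set of consecutive gaps is invariant under $x\mapsto x^+$.

*Proof.* (a) If $x=(a|b)$, the interval contains the two symbols $b$ and $b-1$, and hence a gap. The second claim follows from (M) and (R), applied to $x$ and to $x^+$. The third follows from the second.

(b) Let $g$ be the first gap of the cycle in one of the intervals. Then $g^{++}$ lies in that interval but not in $(g,g^+)$, so $g^{++}=g$.

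(c) Suppose the $m$ gaps between consecutive symbols $s_0,\dots,s_m$ form an invariant set, where $1\le m\le16$. Then $\{s_0,\dots,s_{m-1}\}+1=\{s_1,\dots,s_m\}$. After shifting so that $s_0=0$, this forces $s_m=m$ and $\{s_1,\dots,s_{m-1}\}=\{1,\dots,m-1\}$. We can sort the two sides of $0$ and $m$ separately, in $D(m)+D(17-m)\le9$ moves. ∎

The *frame* of $x=(a|b)$ consists of three points of the circle: the symbol $a+1$ (just after $x^-$), the gap $x$, and the symbol $b-1$ (just before $x^+$). By Lemma 1(a), they are in clockwise order. Suppose some moves leave $x$ uncut and reverse the cyclic order of its frame. Then $\langle x,x^-,x^+\rangle$ holds afterwards, so one more move creates two bonds.

## 3. Two moves that create three bonds

A *triangle* is a triple of gaps $(w,u,u^+)$ with $\langle w,u,u^+\rangle$ and $w\in\{u^-,u^{++}\}$. Its three intervals are denoted
$$I=(w,u),\qquad K=(u,u^+),\qquad J=(u^+,w).$$
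A gap $x$ *spans* the triangle if $x\in I$ and $x^+\in J$.

**Lemma 2.** In any arrangement, bad or not, let $x$ span a triangle and let $c\in K$ be a gap that is not a bond. The six gaps $w,x,u,c,u^+,x^+$ cut the circle into blocks
$$w\;B_1\;x\;B_2\;u\;B_3\;c\;B_4\;u^+\;B_5\;x^+\;B_6 .$$
Two moves turn this into $B_2B_1B_4B_3B_6B_5$ and create three bonds. They create four if the triangle is a 3-cycle.

*Proof.* The move at $x,c,x^+$ creates a bond and gives $B_1B_4B_5B_2B_3B_6$. It reverses the cyclic order of $w,u,u^+$. Now move at these three gaps and apply (M). ∎

In a bad arrangement, no third move can create two further bonds. This has the following consequences.

**Lemma 3.** Let $x$ span a triangle, with the notation of Lemma 2.

(a) The triangle is not a 3-cycle.

(b) No uncut gap has its frame in three different blocks, two of which are $B_{2i-1}$ and $B_{2i}$ for some $i$.

(c) If $x^-\in J$, then $K^+\subseteq K\cup(x^+,x^-]$.

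(d) At most one gap $y\in I$ has $y^-,y^+\in J$. By mirroring, at most one gap $y\in J$ has $y^-,y^+\in I$.

*Proof.* Part (a) follows from (R). So does (b), since the two moves would reverse such a frame.

(c) Let $x=(a|b)$, let $c=(y|z)\in K$, and perform the two moves. Going clockwise from the new gap $(a|z)$, we pass through $B_4,B_3,B_6$ in this order, and $a+1$ lies in $B_6$. By (M) and (R), we must meet $z-1$ strictly before $a+1$. So the original gap $c^+$ lies in $(u,u^+]$ or in $(x^+,x^-]$. It is not $u^+$, since $c\ne u$.

(d) Suppose $x$ and $y$ are two such gaps, with $y^+$ before $x^+$ in $J$. By Lemma 1(c), some $c\in K$ has $c^+\notin K$. By (c), $c^+$ lies in both $(x^+,x^-]$ and $(y^+,y^-]$. So $y^-$ comes after $x^+$ in $J$. The frame of $y$ then lies in $B_6$, in $B_1$ or $B_2$, and in $B_5$. This contradicts (b). ∎

**Lemma 4.** There is no 2-cycle. Hence $\langle x^-,x,x^+\rangle$ for every gap $x$.

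*Proof.* Suppose $x^-=x^+$. By Lemma 1(c), some cycle $C$ meets both $(x,x^+)$ and $(x^+,x)$.

If $C$ alternates between these intervals, it is a 2-cycle $\{y,y^+\}$ with $\langle x,y,x^+,y^+\rangle$. Write $x=(a|b)$ and $y=(c|d)$. The circle reads
$$[b\cdots c]\,[d\cdots b-1]\,[a+1\cdots d-1]\,[c+1\cdots a].$$
Exchanging the first two blocks, and then the last two, creates four bonds. This contradicts (R).

Otherwise $C$ has gaps $u,u^+$ on one side, say in $(x,x^+)$, with $u^-$ on the other side. Then $x$ spans $(u^-,u,u^+)$ and $x^-=x^+\in J$. Lemma 3(c) gives $K^+\subseteq K$, contradicting Lemma 1(c). ∎

The next lemma shows that nested arcs always produce a spanned triangle.

**Lemma 5.** If $(z,z^+)$ contains both $g$ and $g^+$ for some gap $g$, then $z$ spans a triangle $(u^-,u,u^+)$.

*Proof.* Order $Z=(z,z^+)$ linearly. By Lemmas 1(a) and 4, it suffices to find $u$ with $u,u^+\in Z$ and $u^-\notin Z$. Suppose there is none. Then every gap $y\in Z$ is either *inner*, meaning that its whole cycle lies in $Z$, or *stray*, meaning that $y^-,y^+\notin Z$.

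Inner gaps exist by hypothesis. A maximal run of consecutive inner gaps is not invariant, so some stray $y$ lies between two gaps of an inner cycle $C$. By Lemmas 1(b) and 4, $C$ does not alternate between the two sides of $y$. So some $v\in C$ has $v<y<v^{++}$, and then $v<v^+<v^{++}$ by Lemma 4.

We claim the following.

> (∗) Let $h<h^+<h^{++}$ be gaps of $C$. If one of $(h,h^+)$ and $(h^+,h^{++})$ contains a stray, then each contains exactly one stray and no gap of $C$.

By mirroring, assume that $I=(h,h^+)$ contains a stray $s$. It is the only one there, by Lemma 3(d). The interval $(s^+,s^-]$ is disjoint from $Z$. So by Lemma 3(c), every arc that leaves $K=(h^+,h^{++})$ also leaves $Z$. Hence $K$ contains no gap of $C$. Since $K$ is not invariant, it contains a stray. The mirrored argument, applied to that stray, completes the proof of (∗).

Now follow $C$ from $v_0=v$ until it first steps back:
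$$v_0<v_1<\dots<v_m,\qquad v_{m+1}<v_m,\qquad m\ge2 .$$
By (∗), each $(v_i,v_{i+1})$ with $0\le i<m$ contains one stray and no gap of $C$. By Lemma 4, $v_{m+1}<v_{m+2}<v_m$. Lemma 3(d), applied to the triangle $(v_m,v_{m+1},v_{m+2})$, allows at most one stray in $(v_{m+2},v_m)$. Therefore $v_{m+2}=v_{m-1}$, and $C$ is a 3-cycle. The stray in $(v_0,v_1)$ spans it, contradicting Lemma 3(a). ∎

**Corollary 6.** If a triangle is spanned, no gap $g\in K$ has $g^+\in K$.

*Proof.* Otherwise, by Lemma 5, $u$ spans a triangle $(v^-,v,v^+)$. Choose the cut $c$ of Lemma 2 in $(v,v^+)$. The frame of $v$ then has one point in $B_3$, one in $B_4$, and one outside $K$. This contradicts Lemma 3(b). ∎

## 4. There are no hooks

A pair of gaps $(x,u)$ is a

- *hook* if $\langle u^-,x,u,u^+,x^+,x^-\rangle$;
- *mirror hook* if $\langle u^-,u,x,u^+,x^+,x^-\rangle$.

Lemma 3(c) and Corollary 6 give
$$(u,u^+)^+\subseteq(x^+,x^-]\quad\text{for a hook}, \tag{1}$$
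$$(u^-,u)^-\subseteq[x^+,x^-)\quad\text{for a mirror hook}. \tag{2}$$

For a hook $(x,u)$, write $u_0=u$ and $u_{i+1}=u_i^+$ for $i\in\mathbb Z$. Put
$$I=(u_{-1},u_0),\quad K=(u_0,u_1),\quad J=(u_1,u_{-1}),\quad K'=(u_{-2},u_{-1}).$$
The gaps $u_{-1},u_0,u_1$ do not form a 3-cycle, by Lemma 3(a). Lemma 4 therefore gives $u_2\in J\cup I$ and $u_{-2}\in K\cup J$. Since (1) excludes $u_{-2}\in K$, we have
$$u_{-2}\in J. \tag{3}$$

The next two lemmas give two more ways to create five bonds in three moves.

**Lemma 7.** No hook has $u_2\in(x^+,x^-]$.

*Proof.* Suppose one does. Write $u_0=(a|b)$ and $u_1=(b-1|q)$. Choose a gap $c\in K$ and move at $u_{-1},c,u_2$. This creates the gap $M=(q-1|a+1)$. In the new arrangement, $u_0\to u_1\to M\to u_0$ is a 3-cycle, and
$$\langle u_1,x^+,M,x,u_0,x^-\rangle .$$
The move at $x,x^-,x^+$ now creates two bonds and reverses the cyclic order of the 3-cycle. The move at the 3-cycle then creates three more bonds, contradicting (R). ∎

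**Lemma 8.** If a hook has $u_{-2}\in(u_1,u_2)$, then $u_2\in I$, and $K^+$ is the set of all gaps of $K'$. By (3), this applies in particular whenever $u_2\in I$.

*Proof.* Write $u_{-1}=(p|a+1)$ and $u_0=(a|b)$. The move at $u_1,u_{-2},u_2$ creates a bond. It lifts out the block $(u_1,u_{-2})$ and reinserts it at $u_2$, and the hole closes to form the gap $P=(b-1|p+1)$.

Now $u_{-1}\to u_0\to P\to u_{-1}$ is a clockwise 3-cycle. Its intervals are $\tilde I=(u_{-1},u_0)$, the unchanged interval $K$, and $\tilde J=(P,u_{-1})$. If a gap spanned this 3-cycle, Lemma 2 would give four more bonds in two more moves. So in the new arrangement,

> no arc leads from $\tilde I$ to $\tilde J$, and none leads from $K$ to $\tilde I$.

If $u_2\in J$, then $\tilde I=I$ and $\tilde J$ has the same symbols as $J$. The arc from $x$ then leads from $\tilde I$ to $\tilde J$, which is impossible. So $u_2\in I$, and $\tilde J$ is the unchanged interval $K'$.

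The move does not alter the arcs with both ends in $K\cup K'$. Before the move, $x$ spanned $(u_{-1},u_0,u_1)$ and $u_1$ spanned $(u_0,u_{-2},u_{-1})$. By Corollary 6, no arc has both ends in $K$ or both ends in $K'$. Hence every arc from $K$ ends in $K'$, and every arc into $K'$ starts in $K$. ∎

**Lemma 9.** Every hook has $u_2\in I$.

*Proof.* Call a hook *open* if $u_2\in J$, and suppose an open hook exists. For any hook, $u_2\ne x$ and $u_2\neq x^+$, since $u_1$ is neither $x^-$ nor $x$. In particular, a hook is open if $x$ is the only gap of $I$.

*Step 1: choosing the hook.* Suppose a hook has $u_2\in(u_1,x^+)$. By (1) and Corollary 6, each $c\in K$ has $c^+,c^-\in(u_2,u_0)$, so $(c,u_1)$ is a hook. By Lemma 3(d), $c$ is the only gap of $K$. So $(c,u_1)$ is an open hook whose interval $I$ has just one gap.

This step cannot be repeated forever. If it could, each $u_{i+1}$ would be two gaps beyond $u_i$. As 17 is odd, the $u_i$ would include every gap. But the arc from $x$ is longer than that.

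We can therefore choose an open hook such that $I$ has the fewest possible gaps and $u_2\notin(u_1,x^+)$. Lemma 7 gives $u_2\in(x^-,u_{-1})$. Lemma 8 and (3) then give
$$\langle x^-,u_2,u_{-1},x,u_0,u_1,x^+\rangle,\qquad u_{-2}\in[u_2,u_{-1}). \tag{4}$$

*Step 2: following one gap.* Let $p$ be the last gap of $K'$, and put $y=p^+$. By (4), $(x,u_{-1})$ is a mirror hook, so (2) gives $p^-\in[x^+,x^-)$. The gap $y$ lies in $(p,p^-)$. It is none of $u_{-1},x,u_0,u_1$, because $p$ is none of their preimages. Three positions for $y$ are impossible.

- If $y\in(u_1,p^-)$, then $x$ and $p$ contradict Lemma 3(d) for the triangle $(u_2,u_0,u_1)$.
- If $y\in(u_0,u_1)$, then $(p,u_{-1})$ is a hook that contradicts Lemma 7.
- If $y\in(x,u_0)$, consider $x$ spanning the triangle $(u_2,u_0,u_1)$. The frame of $p$ lies in $B_6,B_1,B_2$, contradicting Lemma 3(b).

So $y\in(u_{-1},x)$. The gap $y^+$ lies in $(y,p)$ and is neither $x$ nor $x^+$. Each of its three possible positions gives a contradiction.

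- If $y^+\in(x^+,p)$, then $x$ and $y$ contradict Lemma 3(d) for the triangle $(u_{-1},u_0,u_1)$.
- If $y^+\in(x,x^+)$, then $(x,y)$ is a mirror hook. As $u_{-1}\in(p,y)$, (2) gives $u_{-2}\in[x^+,x^-)$. This contradicts (4).
- If $y^+\in(y,x)$, then $\langle p,u_{-1},y,y^+,u_0,u_{-2}\rangle$, so $(u_{-1},y)$ is a hook. Its interval $(p,y)$ has fewer gaps than $I$, since it gains only $u_{-1}$ and loses both $y$ and $x$. So this hook is not open. By Lemma 8, every gap of $(p^-,p)$ has its preimage in $(y,y^+)\subseteq I$. But $u_2\in(p^-,p)$ and $u_1\notin I$. ∎

**Proposition 10.** A bad arrangement has no hook and no mirror hook.

*Proof.* By mirroring, it suffices to exclude a hook $(x,u)$. Lemmas 8 and 9 show that $K^+$ is the set of gaps of $K'$. By (1), $x^-$ must then be the last gap of $K'$.

Shift the symbols so that $u_{-1}=(0|a+1)$, and hence $u_0=(a|b)$ for some $b$. The symbols of $K'$ begin with $1$ and end with $0$. Thus $x^-=(k|0)$ for some $k$, and the left symbol of $x$ is $-1$. The first gap of $K'$ is $c^+$ for a gap $c\in K$ whose right symbol is $2$.

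*Case $k\neq1$.* Apply Lemma 2 with this $c$. We obtain three bonds and the gap $(-1|2)$, while $(k|0)$ is uncut. Here $2\le k\le15$, since $(k|0)$ is not a bond. Now apply to the value order the move
$$\dots,-1\mid 0,1\mid 2,\dots,k\mid k+1,\dots\quad\longmapsto\quad\dots,-1,\ 2,\dots,k,\ 0,1,\ k+1,\dots$$
It cuts no bond, and it turns $(-1|2)$ and $(k|0)$ into bonds. This contradicts (R).

*Case $k=1$.* Now $K'$ has one gap, so $K$ has one gap too. The arrangement reads
$$a,\ 3,\ 2,\ \dots,\ j,\ 1,\ 0,\ a+1,\ \dots$$
where $j$ lies in $J$, and $a$, $a+1$ and $-1$ lie in $I$. In particular $a,j\notin\{-1,0,1,2,3\}$.

Let $3$ and $1$ stand at positions $i$ and $l$. The inverse arrangement is also bad, and its places $0,1,2,3$ hold $l+1,\ l,\ i+1,\ i$. Consider its gaps $X=(l+1|l)$ and $U=(l|i+1)$. The gaps $U^-,X,U,U^+$ follow the places $-1,0,1,3$, while $X^+$ and $X^-$ follow the places $j$ and $a$. So $X^+,X^-\in(U^+,U^-)$, and $(X,U)$ is a hook. It is open, because $X$ is the only gap of $(U^-,U)$. This contradicts Lemma 9. ∎

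## 5. Proof of the theorem

**Proposition 11.** In a bad arrangement there is an integer $r$ with $1\le r\le7$ such that, for every symbol $v$, the symbol $v-1$ stands $r$ places clockwise from $v$.

*Proof.* Let $x$ and $u$ be the gaps just before and just after a symbol $t$. Call $t$ a *descent* if $u^+\in(x,x^+)$.

If $t$ is a descent, then $\langle x,u,u^+,x^+,x^-\rangle$. Since $(x,u)$ is not a hook, $u^-\in(u^+,x^-)$, and so $x^-\in(u^-,u)$. Mirroring gives the converse. Thus
$$t\text{ is a descent}\iff x^-\in(u^-,u). \tag{5}$$

We claim that if $t$ is a descent, then so is $t-1$. The gap after $t-1$ is $x^+$. Write the gap before $t-1$ as $h^+$. By (5), we must show that $h\in(x,x^+)$. Since $h^+\in(x,x^+)$, the gap $h$ is none of $x,x^+,x^-$. Two other positions must be excluded.

- If $h\in(x^+,x^-)$, then $\langle x^-,x,h^+,x^+,h^{++},h\rangle$. So $(h^+,x)$ is a mirror hook, which is impossible.
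- Suppose $h\in(x^-,x)$. By Lemma 5, $x$ spans a triangle $(g^-,g,g^+)$. Since $(x,g)$ is not a hook,
$$\langle g^-,x^-,h,x,g,g^+,h^+,x^+\rangle .$$
So $h$ spans the same triangle. In the blocks defined by $h$, the frame of $x$ lies in $B_1,B_2,B_6$. This contradicts Lemma 3(b).

This proves the claim, so either every symbol is a descent or none is.

Let $\ell(x)$ be the number of symbols in $(x,x^+)$. We have $\ell(u)<\ell(x)$ at a descent, and $\ell(u)\ge\ell(x)$ otherwise. Going once around the circle shows that there are no descents and that $\ell$ is constant. Write $\ell=r+1$. Lemma 1(a) gives $\ell\ge2$ and $2\ell\le17$, so $1\le r\le7$. ∎

Suppose a bad arrangement exists. Its inverse is also bad, with parameter $r^{-1}\bmod 17$. The only mutually inverse pairs in $\{1,\dots,7\}$ are $(1,1)$, $(3,6)$ and $(5,7)$. After inverting if necessary, $r\in\{1,6,7\}$.

For $r=1$ we have the reverse permutation, whose distance is 9.

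For $r=6$, make the following three moves, where bars mark the cuts:

```
| 0 14 11 8 | 5 2 16 | 13 10 7 4 1 15 12 9 6 3
5 | 2 16 0 14 | 11 8 13 10 7 4 1 | 15 12 9 6 3
| 5 11 8 13 10 7 | 4 | 1 2 16 0 14 15 12 9 6 3
4 5 11 8 13 10 7 1 2 16 0 14 15 12 9 6 3
```

The result has the five bonds $(3|4)$, $(4|5)$, $(1|2)$, $(16|0)$, $(14|15)$.

For $r=7$, make these three moves:

```
| 0 12 7 | 2 14 9 4 16 | 11 6 1 13 8 3 15 10 5
2 | 14 9 4 16 0 12 7 | 11 6 1 13 | 8 3 15 10 5
| 2 11 | 6 1 | 13 14 9 4 16 0 12 7 8 3 15 10 5
6 1 2 11 13 14 9 4 16 0 12 7 8 3 15 10 5
```

The result has the five bonds $(5|6)$, $(1|2)$, $(13|14)$, $(16|0)$, $(7|8)$.

Both cases contradict (R). So no arrangement is bad, and $TD(16)\le9$. The reverse permutation attains this bound, so $TD(16)=9$. ∎

The two consequences noted in [7] follow at once. The recurrence of [3] gives $TD(16+3k)\le9+2k$, that is,
$$TD(n)\le\left\lfloor\frac{2n-2}{3}\right\rfloor-1\qquad\text{for } n\ge16,\ n\equiv1 \pmod 3 .$$
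Elias and Hartman [2] proved $TD(n)\ge(n+3)/2$ for odd $n\ge13$. Hence $TD(19)=11$.
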